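\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\bJ}{\mathbb J}\newcommand{\bK}{\mathbb K}
\newcommand{\bD}{\mathbb D}\newcommand{\bE}{\mathbb E}
\newcommand{\JA}{\bJ_{\mathcal A}}\newcommand{\JB}{\bJ_{\mathcal B}}
\newcommand{\bfZ}{\mathbf Z}\newcommand{\bfW}{\mathbf W}\newcommand{\bfH}{\mathbf H}
\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}
\newcommand{\rD}{\mathrm D}\newcommand{\dd}{\mathrm d}\newcommand{\ee}{\mathrm e}
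\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lie}{Lie}

\title{Which GENERIC systems can be derived exactly\\ from a Hamiltonian system?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mielke, Peletier, and Zimmer obtained a GENERIC system and its stochastic version as the exact coarse-graining of a Hamiltonian system with an infinite-dimensional heat bath. Their macroscopic systems have constant temperature, a constant dissipation matrix, and an energy that is quadratic in the dissipative variables. We keep their heat bath and admit nonlinear Hamiltonians and constraints. The coarse-graining remains exact, at zero and at positive temperature.

We then determine what can be reached in this way. Every GENERIC SDE on $\R^n$, $n\ge3$, is an exact coarse-graining on the set where the gradient of the energy is nonzero and spans the kernel of the Onsager operator. For degenerate dissipation there is an obstruction: near points of constant rank, a pair of Poisson and dissipative brackets can be realized if and only if it satisfies a partial Jacobi identity. For instance, the friction matrix of a Langevin equation may depend arbitrarily on the position, but not on the momentum. This last restriction applies to any heat bath in a Gibbs state with sufficiently regular Poisson brackets.

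\medskip\noindent\textbf{Keywords and phrases:} GENERIC, coarse-graining, heat bath, Dirac bracket.

\noindent\textbf{AMS Mathematics Subject Classification:} 37K06, 53D17, 60H10, 80A05, 82C31.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Coarse-graining, GENERIC, and constraints}

We ask which dissipative equations appear, without any approximation, when most degrees of freedom of a Hamiltonian system are forgotten. Three notions are involved.

\emph{GENERIC} \cite{GO97,Mor86,Ott05} is the class of equations
\begin{equation}\label{eq:ODE}
\dot y=\bJ\,\rD\cE+\bK\,\rD\cS ,
\end{equation}
where $\bJ$ is a Poisson operator, the Onsager operator $\bK$ is symmetric and non-negative, and the energy $\cE$ and entropy $\cS$ satisfy $\bJ\,\rD\cS=0=\bK\,\rD\cE$. Given a volume with respect to which $\dv\bJ=0$, the \emph{GENERIC SDE} is the diffusion with generator \cite{MPZ,PS25}
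\begin{equation}\label{eq:SDE}
f\mapsto \rD f\cdot(\bJ\,\rD\cE+\bK\,\rD\cS)+\dv(\bK\,\rD f).
\end{equation}

\emph{Coarse-graining} is the usual justification for this structure. The classical argument \cite[Ch.~6]{Ott05} assumes a separation of time scales. Mielke, Peletier, and Zimmer \cite[Th.~4.10]{MPZ} gave an exact derivation of both \eqref{eq:ODE} and \eqref{eq:SDE}, for a finite-dimensional system that is coupled bilinearly to a linear heat bath. The GENERIC systems obtained there are special. The temperature and the dissipation matrix are constant, and the dissipative variables solve a linear equation.

\emph{Constraints} allow us to go further. We let the Hamiltonian be a general function of the coarse-grained variables, and we confine these variables to a submanifold. The geometry of the submanifold then produces state-dependent operators.

\subsection{Sketch of the microscopic Hamiltonian system}

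System A is a finite-dimensional manifold $\bfZ$ with a Poisson operator $\JA$ and a volume $\dd z$ that all Hamiltonian vector fields preserve. System B is the heat bath of \cite{MPZ}. It is a Hilbert space $\bfH$ with a skew-adjoint operator $\JB$ and a finite-dimensional subspace $\bfW$, whose orthogonal projection $\mathbb P$ has the \emph{compression property}
\begin{equation}\label{eq:compression}
\mathbb P\,\ee^{t\JB}|_{\bfW}=\ee^{-t\bD}\quad\text{for }t\ge0,\qquad \bD+\bD^*>0 .
\end{equation}
We split the state of the bath as $\eta=(w,\xi)\in\bfW\oplus\bfW^\perp$. The coarse-grained variables are
\[
x=(z,w)\qquad\text{and}\qquad e=\tfrac12\|\xi\|^2-e_* ,
\]
where the constant $e_*$ only fixes the origin of $e$.

We constrain $x$ to a submanifold $N\subset\bfZ\times\bfW$, subject to a non-degeneracy condition given in Section~\ref{ss:constraints}. The Hamiltonian is $\cE(x,e)$, where $\cE$ is any smooth function with
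\[
\theta:=\partial_e\cE>0 .
\]
We call such a function an \emph{energy}. Hamilton's equations for $\JA\oplus\JB$ are
\begin{equation}\label{eq:micro}
\dot z=\JA\alpha_z,\qquad \dot\eta=\JB(\alpha_w,\theta\xi),\qquad x\in N,\qquad \alpha|_{T_xN}=\rD_x\cE .
\end{equation}
The normal components of the covector $\alpha=(\alpha_z,\alpha_w)$ are the Lagrange multipliers. The system of \cite{MPZ} is the case
\begin{equation}\label{eq:MPZ}
N=\bfZ\times\bfW,\qquad \cE=\mathcal H_{\mathcal A}(z)+(\mathsf Cz\,|\,w)+\tfrac12|w|^2+e,\qquad \mathsf C\text{ linear}.
\end{equation}

\subsection{Coarse-graining, part 1: The macroscopic equations}

A \emph{bracket} on a manifold $X$ is a contravariant two-tensor $B=J-G$, with $J$ skew-symmetric and $G$ symmetric and non-negative. We write
\[
[f,g]:=\partial_if\,B^{ij}\,\partial_jg .
\]
A \emph{triple} $(X,B,\nu)$ consists of a manifold, a bracket, and a volume. For a triple, an energy $\cE$ on $X\times\R$, and $\beta>0$, we define on $X\times\R$
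\begin{equation}\label{eq:components}
\cS=\beta e,\qquad
\bJ=\begin{pmatrix}J&0\\0&0\end{pmatrix},\qquad
\bK=\frac1\beta\begin{pmatrix}\theta G&-G\,\rD_x\cE\\ -(G\,\rD_x\cE)^\top&\theta^{-1}\rD_x\cE\cdot G\,\rD_x\cE\end{pmatrix}.
\end{equation}
Then $\bK\ge0$ and $\bJ\,\rD\cS=0=\bK\,\rD\cE$. This is the form that GENERIC takes when the entropy is one of the coordinates, cf.\ \cite{Mie11}. The temperature $\theta/\beta$ depends on the state.

Let $\nabla_i=\partial_i-\theta^{-1}(\partial_i\cE)\,\partial_e$ denote differentiation along the level sets of $\cE$, and set
\begin{equation}\label{eq:L}
\cL f=\rD f\cdot(\bJ\,\rD\cE+\bK\,\rD\cS)+\dv_{\nu\otimes\dd e}(\bK\,\rD f)-\frac\theta\beta\,(\dv_\nu J)\cdot\nabla f .
\end{equation}
If $J$ satisfies Jacobi's identity and $\dv_\nu J=0$, we speak of a \emph{GENERIC triple}. In that case \eqref{eq:components} is a GENERIC system, and $\cL$ is the generator \eqref{eq:SDE}.

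Theorem~\ref{t:CG} states that for every microscopic system the pair $(x_t,e_t)$ solves \eqref{eq:ODE} at zero temperature, and is the diffusion generated by $\cL$ at positive temperature. The triple is explicit, and it depends neither on $\cE$ nor on $\beta$.

\begin{example}[Running example, part 1]
Let $x=(q,p)\in\R^n\times\R^n$, let $J$ be canonical and $\nu$ the Lebesgue measure, and let $G=0\oplus\gamma(q,p)$ with $\gamma$ positive definite. For $\cE=\frac12|p|^2+\Phi(q)+e$ the generator \eqref{eq:L} gives the Langevin equation
\begin{equation}\label{eq:Langevin}
\dd q=p\,\dd t,\qquad \dd p=\bigl(-\rD\Phi-\gamma p+\beta^{-1}\dv_p\gamma\bigr)\dd t+\sqrt{2\gamma/\beta}\,\dd W_t .
\end{equation}
Together with the equation for $e$, it is a GENERIC SDE for every choice of $\gamma$.
\end{example}

\subsection{Coarse-graining, part 2: The systems that arise}

One would like to know whether every GENERIC system arises in this way, possibly after forgetting finitely many further variables. Theorem~\ref{t:main} shows that the answer is governed by the \emph{partial Jacobi identity}
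\begin{equation}\label{eq:PJ}
[[f,g],\phi]-[[f,\phi],g]+[f,[\phi,g]]=0\qquad\text{at every point where }G\,\rD\phi=0,
\end{equation}
for all smooth $f,g,\phi$. For $G=0$ this is Jacobi's identity, and for $G>0$ it holds automatically. We prove the following.
\begin{itemize}
\item Every triple with $G>0$ can be realized globally.
\item The identity \eqref{eq:PJ} is always necessary. For GENERIC triples it is also sufficient, locally near every point at which the ranks of $G$ and $B$ are locally constant. These points form an open dense set.
\end{itemize}
Corollary~\ref{c:all} uses the same construction to obtain GENERIC equations with arbitrary energy, entropy, and Poisson operator, provided that the Onsager operator has maximal rank.

In the running example, \eqref{eq:PJ} holds if and only if $\gamma$ is independent of $p$. So not every GENERIC system can be realized. Theorem~\ref{t:KMS} shows that this obstruction is not caused by our choice of heat bath.

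\subsection{Outline of this paper}

Section~\ref{s:micro} constructs the microscopic evolution, and Section~\ref{s:CG} derives the macroscopic equations. Section~\ref{s:GENERIC} contains the classification. Section~\ref{s:discussion} discusses related work and the limits of the results. The invariance of the equilibrium measure is proved in Appendix~\ref{app}.

\subsection*{Notation, setting, and assumptions}

Manifolds, functions, and tensors are smooth, and repeated indices are summed. A \emph{volume} is a smooth positive density. We write $\dv_\nu v=\nu^{-1}\partial_j(\nu v^j)$ and $(\dv_\nu J)^i=\nu^{-1}\partial_j(\nu J^{ij})$. Vector fields act on functions as derivations, and $[f,\cdot\,]$ is the vector field $g\mapsto[f,g]$. Two-tensors are multiplied as matrices, with $(\dd\alpha)_{kl}=\partial_k\alpha_l-\partial_l\alpha_k$ for a one-form $\alpha$. We set $\T=\R/\mathbb Z$. No growth conditions are imposed, and solutions are considered on their maximal interval of existence in $t\ge0$.

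\section{The microscopic system}\label{s:micro}

\subsection{Constraints}\label{ss:constraints}

Let $(M,B,\nu)$ be a triple, and let the submanifold $N\subset M$ be given locally by independent equations $\chi^a=0$. We call $N$ \emph{admissible} if the matrix $\Delta^{ab}=[\chi^a,\chi^b]$ is invertible on $N$, and we denote the inverse by $\Delta_{ab}$. Equivalently, each covector $\alpha$ on $N$ has exactly one extension $\tilde\alpha$ for which $B\tilde\alpha$ is tangent to $N$. The \emph{reduction} $(N,B_N,\nu_N)$ is defined by
\begin{equation}\label{eq:Dirac}
[f,g]_N=[f,g]-[f,\chi^a]\Delta_{ab}[\chi^b,g],\qquad \nu_N=|\det\Delta|^{1/2}\,\delta(\chi)\,\nu .
\end{equation}
Here $f$ and $g$ are extended arbitrarily, and $\delta(\chi)\nu=\nu(y,0)\,\dd y$ in coordinates $(y,\chi)$. Both expressions are independent of the choice of $\chi$, and $B_N\alpha=B\tilde\alpha$. The first one is Dirac's formula \cite{Dir50}, applied to a bracket that need not be skew-symmetric.

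An extension $f$ is \emph{left-adapted} if $[f,\chi^a]=0$ on $N$, and an extension $g$ is \emph{right-adapted} if $[\chi^a,g]=0$ on $N$. Such extensions exist locally: take $f-[f,\chi^a]\Delta_{ab}\chi^b$ and $g-\chi^a\Delta_{ab}[\chi^b,g]$. Clearly
\begin{equation}\label{eq:adapted}
[f,g]_N=[f,g]\ \text{ on }N\qquad\text{if $f$ is left-adapted or $g$ is right-adapted.}
\end{equation}
In particular $[f,f]_N\le0$, so $B_N=J_N-G_N$ is a bracket.

\begin{lemma}\label{l:reduction}
\begin{enumerate}
\item If $N_1$ is admissible in $M$, and $N$ is admissible in the reduction $N_1$, then $N$ is admissible in $M$ and the two reductions to $N$ coincide.
\item Suppose that $B=-R^{-1}$ and $\nu=|\det R|^{1/2}$ for a bilinear form $R$. If the restriction $R_N$ of $R$ to $TN$ is invertible, then $N$ is admissible, $B_N=-R_N^{-1}$, and $\nu_N=|\det R_N|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
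In coordinates $(y,\chi)$, the matrix $\Delta$ is a diagonal block of $B$, and $B_N$ is its Schur complement. Part 1 follows because Schur complements can be taken in two steps, and the determinants of the two pivot blocks multiply to $\det\Delta$. Part 2 follows from the formula for the inverse of a block matrix and from $|\det R_N|=|\det R|\,|\det\Delta|$.
\end{proof}

From now on a \emph{microscopic system} consists of System A, the heat bath, and a submanifold $N\subset\bfZ\times\bfW$ that is admissible for
\[
B_0:=\JA\oplus(-\bD).
\]
We write $(N,B_N,m)$ for the reduction of $(\bfZ\times\bfW,B_0,\dd z\,\dd w)$.

\subsection{Finite energy, deterministic evolution}

We may take $\bfH$ minimal, since a further orthogonal summand evolves on its own and keeps its norm. The minimal bath with property \eqref{eq:compression} is unique up to isomorphism \cite[Th.~I.8.1]{SNF70}, and we use Pavlov's model of it \cite{Pav77}. Put $\Sigma=(\bD+\bD^*)^{1/2}$, $\bfH=\bfW\oplus L^2(\R;\bfW)$, and
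\begin{gather*}
\JB(w,\xi)=\bigl(-\bD w+\Sigma\xi(0^-),\,-\partial_s\xi\bigr),\\
\mathrm{dom}\,\JB=\bigl\{(w,\xi):\ \xi\in H^1(\R\setminus\{0\};\bfW),\ \xi(0^+)=\xi(0^-)-\Sigma w\bigr\}.
\end{gather*}
Integration by parts shows that $\JB$ is skew-adjoint. For $\bD=I$ this is a semi-infinite string in $\bfW$ with endpoint $w$, and $\xi$ describes its incoming and outgoing waves.

A \emph{solution} of \eqref{eq:micro} is a continuous curve $(z,\eta)$ together with a multiplier $\alpha\in L^2_{\mathrm{loc}}$. The equation for $z$ holds in integrated form, and the equation for $\eta$ holds weakly against $\mathrm{dom}\,\JB$. Since $\theta>0$, we can use the \emph{bath time} $\tau=\int_0^t\theta\,\dd t$, and we denote $\dd/\dd\tau$ by a prime. For the same reason the level set of $\cE$ through $(x_0,e_0)$ is a graph $\{e=\bar e(x)\}$ over an open set $N'\subset N$.

Let $\Sigma_k$ be the columns of $\Sigma$, viewed as constant vector fields on $\bfZ\times\bfW$. The formula
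\begin{equation}\label{eq:sigma}
\sigma_kf=\Sigma_kf-[f,\chi^a]_0\,\Delta_{ab}\,\Sigma_k\chi^b
\end{equation}
defines vector fields $\sigma_k$ that are tangent to $N$.

To record the outgoing wave we add a variable $u\in\bfW$, and set
\begin{equation}\label{eq:hat}
\wh x=(x,u),\qquad
\wh B_0=\JA\oplus\begin{pmatrix}-\bD&0\\-\Sigma&-\frac12I\end{pmatrix},\qquad
\wh\Sigma=\begin{pmatrix}\Sigma\\ I\end{pmatrix}.
\end{equation}
Then $\wh B_0+\wh B_0^\top=-(0\oplus\wh\Sigma\wh\Sigma^\top)$, and $N\times\bfW$ is admissible for $\wh B_0$, with the same $\chi$ and $\Delta$. Let $\wh B$ be the reduced bracket and $\wh\sigma_k$ the corresponding vector fields \eqref{eq:sigma}. Their coefficients are independent of $u$, and their $x$-components are $B_N$ and $\sigma_k$.

\begin{lemma}\label{l:finite}
For $x_0\in N$ and $\xi_0\in L^2$, equation \eqref{eq:micro} has a unique maximal solution. With $\xi^-(\tau):=\xi_0(-\tau)$ and $u_0=0$, it is given by $e=\bar e(x)$ and
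\begin{equation}\label{eq:controlled}
\wh x'=-\wh B\,\rD\bar e+\wh\sigma_k\,\xi^-_k,\qquad
\xi_\tau(s)=\begin{cases}u'(\tau-s)&\text{for }0<s<\tau,\\ \xi_0(s-\tau)&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $\hat\alpha=\alpha/\theta$. The bath equation reads $\eta'=\JB(\eta+\zeta)$ with $\zeta=\hat\alpha_w-w\in\bfW$. For given $\zeta$ it has at most one weak solution, because the difference of two solutions solves $\eta'=\JB\eta$. We claim that the solution is given by
\begin{equation}\label{eq:inout}
w'=-\bD\hat\alpha_w+\Sigma\xi^-,\qquad u'=\xi^--\Sigma\hat\alpha_w,
\end{equation}
with $\xi_\tau$ as in \eqref{eq:controlled}. Indeed, for $\psi=(b,\varphi)\in\mathrm{dom}\,\JB$ these formulas give
\begin{align*}
(\eta|\psi)'&=w'\cdot b+u'\cdot\varphi(0^+)-\xi^-\cdot\varphi(0^-)+(\xi|\partial_s\varphi)\\
&=\hat\alpha_w\cdot\bigl(\bD b-\Sigma\varphi(0^-)\bigr)+(\xi|\partial_s\varphi)=-\bigl((\hat\alpha_w,\xi)\,\big|\,\JB\psi\bigr).
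\end{align*}
Together with $z'=\JA\hat\alpha_z$, the equations \eqref{eq:inout} say that
\begin{equation}\label{eq:ambient}
\wh x'=\wh B_0(\hat\alpha,0)+\wh\Sigma_k\xi^-_k .
\end{equation}
They also give $e'=\frac12|u'|^2-\frac12|\xi^-|^2=-\hat\alpha\cdot x'$. Hence $\cE$ is conserved, $e=\bar e(x)$, and $\hat\alpha=-\rD\bar e+\lambda_a\rD\chi^a$ for any extension of $\bar e$. The condition $(\chi^b)'=0$ determines
\[
\lambda_a=\Delta_{ab}\bigl([\chi^b,\bar e]_0-\xi^-_k\,\Sigma_k\chi^b\bigr),
\]
which turns \eqref{eq:ambient} into \eqref{eq:controlled}.

Conversely, the ordinary differential equation in \eqref{eq:controlled} has a unique maximal solution. Defining $\hat\alpha$ as above, we recover \eqref{eq:ambient}, then $e'=\bar e(x)'$, and thus \eqref{eq:micro}.
\end{proof}

\subsection{Positive temperature}

Let $\gamma_\beta$ be the law of $\bfW$-valued white noise on $\R$ with covariance $\beta^{-1}I$. This is the equilibrium law of the hidden variable $\xi$ used in \cite{MPZ}. A sample $\xi_0$ has infinite norm, so $e$ becomes an independent coordinate, and the flow has to be extended to states $(x,e,\xi)$ in which $\xi$ is a distribution.

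We do this by continuity. Let $\xi_0^n\in L^2$ be obtained by averaging $\xi_0$ over the dyadic intervals of length $2^{-n}$ in $[-n,n]$ and setting it to zero elsewhere. Solve \eqref{eq:micro} from $(x_0,\xi_0^n)$, with $e_*$ chosen so that $e=e_0$ initially. Note that $e_*$ does not appear in \eqref{eq:controlled}.

The process $V_\tau=\int_{-\tau}^0\xi_0$ is a Brownian motion with covariance $\tau\beta^{-1}I$, and \eqref{eq:controlled} is now driven by its piecewise linear interpolation. By the Wong--Zakai theorem \cite[Th.~VI.7.2]{IW89} and localization, the solutions converge to the solution of the Stratonovich equation
\begin{equation}\label{eq:Strat}
\dd\wh x=-\wh B\,\rD\bar e\,\dd\tau+\wh\sigma_k\circ\dd V^k .
\end{equation}
The convergence holds in probability, locally uniformly on the interval of existence. Therefore $e=\bar e(x)$ and $t=\int_0^\tau\theta^{-1}\dd\tau$ converge too, and $\xi_\tau$ converges as a distribution to the expression in \eqref{eq:controlled}. This limit is the \emph{solution at positive temperature}. Only the initial datum has been approximated; there is no scaling of the coupling or of time.

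\section{The coarse-grained system}\label{s:CG}

\subsection{The generator of the noise}

Constraints make the noise in \eqref{eq:Strat} multiplicative. The next lemma shows that the resulting It\^o correction is the one required by \eqref{eq:L}. It applies both to $B_0$ and to $\wh B_0$.

\begin{lemma}\label{l:generator}
Let $B_0$ be the direct sum of $\JA$ and a constant bracket on a Euclidean space, and let $\Sigma_k$ be constant vector fields on that space with $\Sigma_k\otimes\Sigma_k=-(B_0+B_0^\top)$. Let $N$ be admissible, with reduction $(N,B_N,m)$, and define $\sigma_k$ by \eqref{eq:sigma}. Then
\[
\tfrac12\,\sigma_k\otimes\sigma_k=G_N\qquad\text{and}\qquad \tfrac12\,\sigma_k\sigma_kf=-\dv_m[f,\cdot\,]_N .
\]
\end{lemma}

\begin{proof}
We drop the index $0$ from the brackets. For left-adapted $f$ we have $\sigma_kf=\Sigma_kf$ on $N$, so $\frac12\sum_k(\sigma_kf)^2=-[f,f]_N$. This is the first identity.

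The two sides of the second identity thus differ by a vector field on $N$. It suffices to compare them at a point $x_0\in N$ for functions
\[
f=f_1(z)+\text{linear function of }w,\qquad\text{with}\quad\psi^a:=[f,\chi^a]=0\ \text{ at }x_0,
\]
because the differentials of such functions exhaust $T^*_{x_0}N$. Since $\Sigma_kf$ is constant, at $x_0$ we have $\sigma_k\sigma_kf=-\Delta_{ab}(\sigma_k\psi^a)(\Sigma_k\chi^b)$. For any function $g$,
\begin{align*}
(\sigma_kg)(\Sigma_k\chi^b)&=-[g,\chi^b]-[\chi^b,g]+[g,\chi^c]\Delta_{cd}(\Delta^{db}+\Delta^{bd})\\
&=-[\chi^b,g]+[g,\chi^c]\Delta_{cd}\Delta^{bd}.
\end{align*}
Taking $g=\psi^a$ gives
\begin{equation}\label{eq:lhs}
\sigma_k\sigma_kf=\Delta_{ab}\bigl([\chi^b,\psi^a]-[\psi^b,\chi^a]\bigr)\qquad\text{at }x_0 .
\end{equation}

The vector field $[f,\cdot\,]_N=[f,\cdot\,]-\psi^a\Delta_{ab}[\chi^b,\cdot\,]$ is tangent to all level sets of $\chi$. Its divergence with respect to $m$ therefore equals its divergence with respect to $\rho\,\dd z\,\dd w$, where $\rho=|\det\Delta|^{1/2}$. The field $[f,\cdot\,]$ is the sum of a Hamiltonian vector field on $\bfZ$ and a translation. It preserves $\dd z\,\dd w$, and by Jacobi's identity for $\JA$ it preserves $B_0$. Hence
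\[
[f,\log\rho]=\tfrac12\Delta_{ab}\,[f,[\chi^b,\chi^a]]=\tfrac12\Delta_{ab}\bigl([\psi^b,\chi^a]+[\chi^b,\psi^a]\bigr).
\]
At $x_0$ we obtain
\[
\dv_m[f,\cdot\,]_N=[f,\log\rho]-\Delta_{ab}[\chi^b,\psi^a]=\tfrac12\Delta_{ab}\bigl([\psi^b,\chi^a]-[\chi^b,\psi^a]\bigr).
\]
Comparison with \eqref{eq:lhs} finishes the proof.
\end{proof}

\subsection{Derivation of the coarse-grained equations}

The Liouville measure of the extended system is
\[
\Lambda=\ee^{\beta e}\,m(\dd x)\,\dd e\,\gamma_\beta(\dd\xi).
\]
The factor $\ee^{\beta e}$ is the renormalized area of the sphere on which $\xi$ lies \cite[Sec.~4.6]{MPZ}. Choosing $\xi_0\sim\gamma_\beta$ means conditioning $\Lambda$ on the macroscopic state.

\begin{theorem}\label{t:CG}
Consider any microscopic system, any energy $\cE$ on $N\times\R$, and any $(x_0,e_0)$. Define \eqref{eq:components} and \eqref{eq:L} from the triple $(N,B_N,m)$.
\begin{enumerate}
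\item If $\xi_0=0$, then $(x_t,e_t)$ is the maximal solution of \eqref{eq:ODE}.
\item If $\xi_0\sim\gamma_\beta$, then $(x_t,e_t)$ is the diffusion with generator $\cL$, up to its explosion time.
\item Let $F\ge0$ be measurable. Restrict $F(\cE)\Lambda$ to the initial data whose solution exists at time $t$. The image of this measure under the flow is at most $F(\cE)\Lambda$. In particular, $F(\cE)\Lambda$ is invariant if it is finite and almost every solution is global.
\end{enumerate}
\end{theorem}

\begin{proof}
We first write the macroscopic equations on the level set $e=\bar e(x)$, with $B=J-G=B_N$. In the coordinates $x$ on this set, $\nabla_i$ becomes $\partial_i$, and $\rD_x\cE=-\theta\,\rD\bar e$. By \eqref{eq:components},
\[
\bJ\,\rD\cE+\bK\,\rD\cS=(B\,\rD_x\cE)^i\,\nabla_i,\qquad \bK\,\rD f=\beta^{-1}(G\nabla f)^j\,\theta\nabla_j .
\]
The field $\theta\nabla_j=(\partial_e\cE)\partial_j-(\partial_j\cE)\partial_e$ is divergence-free in the coordinates $(x,e)$. Hence
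\[
\dv_{m\otimes\dd e}(\bK\,\rD f)=\frac{\theta}{\beta m}\nabla_j\bigl(m\,G^{ij}\nabla_if\bigr).
\]
Both \eqref{eq:ODE} and \eqref{eq:L} are thus tangent to the level set, and there they take the form
\begin{equation}\label{eq:shell}
\dot x=-\theta B\,\rD\bar e,\qquad \cL f=-\frac\theta\beta\,\dv_\mu[f,\cdot\,],\qquad\text{where }\mu:=\ee^{\beta\bar e}m .
\end{equation}
Part 1 now follows from Lemma~\ref{l:finite}. By Lemma~\ref{l:generator}, the $x$-component of \eqref{eq:Strat} has generator
\[
-[f,\bar e]_N+\frac1{2\beta}\sigma_k\sigma_kf=-\frac1\beta\dv_\mu[f,\cdot\,]_N .
\]
Passing from $\tau$ to $t$ multiplies the generator by $\theta$, which proves part 2. In both cases, a path that stays in a compact part of the level set is defined for all $\tau$, and hence for all $t$. So the microscopic solution exists as long as the macroscopic one does. Part 3 is proved in Appendix~\ref{app}.
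\end{proof}

\begin{remark}
For $N=\bfZ\times\bfW$ the triple is a GENERIC triple, and the energy \eqref{eq:MPZ} gives the system of \cite[Th.~4.10]{MPZ}. For smooth data, Theorem~\ref{t:CG} thus removes the bilinearity of the coupling and the global Lipschitz condition. It also allows a variable temperature. For example, $\cE=h(x)+c\,\ee^{e/c}$ describes a bath with finite heat capacity $\beta c$.
\end{remark}

\section{GENERIC systems that can be realized}\label{s:GENERIC}

\begin{definition}\label{d:real}
A triple $(X,B,\nu)$ is \emph{realizable} if there are a microscopic system and a surjective submersion $\pi\colon N\to X$ with $\pi_\#m=\nu$ that have the following property. For every energy $\cE$ on $X\times\R$, every $\beta>0$, and every $(x_0,e_0)$, the Hamiltonian $\cE(\pi(x),e)$ produces a curve $(\pi(x_t),e_t)$ that satisfies parts 1 and 2 of Theorem~\ref{t:CG} for the triple $(X,B,\nu)$.
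\end{definition}

In a realization, the macroscopic energy is the microscopic Hamiltonian, and $\ee^{\cS}$ is the density of the image of $\Lambda$ with respect to $\nu\otimes\dd e$. The following is the main result of this paper.

\begin{theorem}\label{t:main}
Let $(X,B,\nu)$ be a triple, with $B=J-G$.
\begin{enumerate}
\item If the triple is realizable, then \eqref{eq:PJ} holds.
\item If $G$ is positive definite, then the triple is realizable.
\item For a GENERIC triple in which $G$ and $B$ have constant rank, the following are equivalent:
\begin{enumerate}
\item every point has a neighbourhood on which the triple is realizable;
\item the identity \eqref{eq:PJ} holds;
\item the range of $G$ is involutive, and $\Lie_{J\rD\phi}G=0$ for every locally defined function $\phi$ with $G\,\rD\phi\equiv0$.
\end{enumerate}
\end{enumerate}
In parts 2 and 3 one can take $\bD=I$, and $\pi$ can be taken to be the projection from a product with a torus.
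\end{theorem}

The second condition in (c) says that an observable that carries no noise must generate a symmetry of the dissipation. We prove the three parts in the next three subsections.

\subsection{The partial Jacobi identity}

At a point where $G\,\rD\phi=0$ we have $B\,\rD\phi=-B^\top\rD\phi$. All second derivatives of $f$, $g$, and $\phi$ then cancel in \eqref{eq:PJ}, and the left-hand side equals $\partial_if\,\partial_jg\,\partial_l\phi\,T^{ijl}$, where
\begin{equation}\label{eq:T}
T^{ijl}=B^{kl}\partial_kB^{ij}-B^{kj}\partial_kB^{il}+B^{ik}\partial_kB^{lj}.
\end{equation}
So \eqref{eq:PJ} says that $T\alpha:=(T^{ijl}\alpha_l)_{ij}$ vanishes for all $\alpha\in\ker G$.

Let $\alpha$ be a one-form with $G\alpha\equiv0$, and put $v=B\alpha=J\alpha$. Inserting $v^i=B^{il}\alpha_l$ and $v^j=-\alpha_lB^{lj}$ into $(\Lie_vB)^{ij}=v^k\partial_kB^{ij}-B^{kj}\partial_kv^i-B^{ik}\partial_kv^j$ gives
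\begin{equation}\label{eq:Lie}
T\alpha=\Lie_vB-B\,\dd\alpha\,B .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}, part 1]
For $B_0$ the tensor \eqref{eq:T} vanishes, by Jacobi's identity for $\JA$.

Given functions $f,g,\phi$ on $N$, extend $f$ to be left-adapted, and $g$ and $\phi$ to be right-adapted. By \eqref{eq:adapted}, each of the six brackets in \eqref{eq:PJ} can then be computed with $B_0$ instead of $B_N$. At a point where $G_N\rD\phi=0$ we have $[\phi,\phi]_0=[\phi,\phi]_N=0$, so the symmetric part of $B_0$ annihilates $\rD\phi$ there. Hence $B_N$ satisfies \eqref{eq:PJ}.

Finally, apply Definition~\ref{d:real} with $\cE=g+e$ and $\xi_0=0$, and compute the time derivative of $f(\pi(x_t))$ at $t=0$. This gives
\begin{equation}\label{eq:morphism}
[f\circ\pi,g\circ\pi]_N=[f,g]\circ\pi .
\end{equation}
Therefore \eqref{eq:PJ} passes from $N$ to $X$.
\end{proof}

The stochastic half of Definition~\ref{d:real}, for a single $\beta$, would also suffice here. Subtracting the generators for the energies $g+e$ and $e$ gives \eqref{eq:morphism} again.

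\subsection{Construction of realizations}

We obtain the symmetric part of a bracket from an isometric embedding, and the skew-symmetric part from hidden angle variables. Part 2 of Theorem~\ref{t:main} is the case of the next result in which $Z_0$ is a point and $X=Q$.

\begin{proposition}\label{p:construction}
Let $J_0$ be a Poisson operator on a manifold $Z_0$ with $\dv_{\nu_0}J_0=0$, and let $(Q,B_1,\nu_1)$ be a triple with $G_1>0$. Then the reduction of $(Z_0\times Q,\,J_0\oplus B_1,\,\nu_0\otimes\nu_1)$ to any admissible submanifold $X$ is realizable, with $\bD=I$ and $N\cong X\times\T^k$.
\end{proposition}

\begin{proof}
\emph{Step 1: Realizing $Q$.} Split $R=-B_1^{-1}=g_1+\omega_1$ into its symmetric part $g_1>0$ and a two-form $\omega_1$. By embedding $Q$ in a Euclidean space, we can write $\omega_1$ as a finite sum of wedge products of one-forms. That is, $\omega_1=A^\top\Omega A$, where $A$ is an $\R^{2l}$-valued one-form and $\Omega$ is the standard symplectic matrix. Choose a function $\delta>0$ on $Q$ so small that $g_0=g_1-\delta A^\top A>0$.

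For a function $\varrho>0$ on $Q$, consider the Riemannian metric
\[
g=g_0+\delta^{-1}\bigl|\dd\vartheta+\sqrt{1+\delta^2}\,A\bigr|^2+\varrho^2\,\dd\varphi^2,\qquad (r,\vartheta,\varphi)\in Q\times\T^{2l}\times\T .
\]
By Nash's theorem \cite{Nash56}, every Riemannian manifold, compact or not, has a smooth isometric embedding into a Euclidean space. Let $C$ be such an embedding for $g$, with target $\bfW$, and put
\[
N_1=\bigl\{(\vartheta,C(r,\vartheta,\varphi))\bigr\}\subset\T^{2l}\times\bfW .
\]
Equip $\T^{2l}\times\bfW$ with the bracket $\Omega\oplus(-I)=-(\Omega\oplus I)^{-1}$. The restriction of the form $\Omega\oplus I$ to $N_1$ is $g+\Omega$, with $\Omega$ in the $\vartheta$-block. It is invertible because $g>0$, so part 2 of Lemma~\ref{l:reduction} applies. The Schur complement of the $(\vartheta,\varphi)$-block of $g+\Omega$ is
\[
g_0+(1+\delta^2)A^\top\bigl(\delta^{-1}-\delta^{-2}(\delta^{-1}+\Omega)^{-1}\bigr)A=g_0+A^\top(\delta+\Omega)A=R,
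\]
where we used $\Omega^2=-I$. Hence the $r$-block of $B_{N_1}$ is $B_1$. The volume of $N_1$ has density
\[
\varrho\,(1+\delta^{-2})^{l/2}\,|\det R|^{1/2},
\]
and we choose $\varrho$ so that this volume is $\nu_1\otimes\dd\vartheta\,\dd\varphi$. All coefficients of $B_{N_1}$ are independent of the angles.

\emph{Step 2: Adding $Z_0$ and the constraint.} Let $\bfZ=Z_0\times\T^{2l}$, $\JA=J_0\oplus\Omega$, and
\[
N=X\times\T^{2l+1}\subset Z_0\times N_1\subset\bfZ\times\bfW .
\]
Inside $Z_0\times N_1$, the set $N$ is cut out by functions on $Z_0\times Q$. By Step 1, the brackets of such functions are given by $J_0\oplus B_1$. By part 1 of Lemma~\ref{l:reduction}, $N$ is admissible, the $X$-block of $B_N$ is $B_X$, and $m=\nu_X\otimes\dd\vartheta\,\dd\varphi$. The coefficients of $B_N$ are independent of the angles, so the projection $\pi\colon N\to X$ satisfies \eqref{eq:morphism} and
\begin{equation}\label{eq:divpi}
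\dv_m[f\circ\pi,\cdot\,]_N=\bigl(\dv_{\nu_X}[f,\cdot\,]_X\bigr)\circ\pi .
\end{equation}
Thus $\pi$ maps the equations \eqref{eq:shell} on $N$ to those on $X$. The explosion times agree because the torus is compact.
\end{proof}

\begin{example}[Running example, part 2]
The functions $\phi=q_i$ satisfy $G\,\rD\phi=0$ and generate translations of $p$. By part 1 and \eqref{eq:Lie}, a realization can exist only if $\gamma=\gamma(q)$.

In that case take $Z_0=\R^{2n}$ with its canonical structure, $Q=\R^n$, $B_1=-\gamma(r)^{-1}$, and $\nu_1=(\det\gamma)^{1/2}\dd r$. For the constraint $\chi=r-q$ we have $\Delta=-\gamma^{-1}$, and \eqref{eq:Dirac} gives
\[
[q,q]_X=0,\qquad [q,p]_X=-[p,q]_X=I,\qquad [p,p]_X=-\gamma,\qquad\nu_X=\dd q\,\dd p .
\]
So the triple behind \eqref{eq:Langevin} is realizable, globally, if and only if $\partial_p\gamma=0$.
\end{example}

\subsection{Degenerate dissipation}

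\begin{proof}[Proof of Theorem~\ref{t:main}, part 3]
Part 1 gives (a)$\Rightarrow$(b).

For (b)$\Leftrightarrow$(c), note that $\ker G$ is locally spanned by one-forms $\alpha$. Since $J$ is Poisson, \eqref{eq:Lie} applied to the bracket $J$ gives $\Lie_{J\alpha}J=J\,\dd\alpha\,J$. Therefore
\[
T\alpha=\bigl(-\Lie_{J\alpha}G+J\,\dd\alpha\,G+G\,\dd\alpha\,J\bigr)-G\,\dd\alpha\,G .
\]
The term in parentheses is symmetric, and the last term is skew-symmetric. The last term vanishes for all such $\alpha$ if and only if the range of $G$ is involutive. In that case $\ker G$ is locally spanned by exact forms $\rD\phi$, for which $T\rD\phi=-\Lie_{J\rD\phi}G$. This proves the equivalence.

It remains to deduce (a) from (b) and (c). We work on a small coordinate box.

\emph{Step 1: Conserved variables.} If $B\alpha=0$, then $\alpha\cdot G\alpha=0$, so $G\alpha=0$ and $B^\top\alpha=0$. Thus $B$ and $B^\top$ have the same kernel and the same range. For a one-form $\alpha$ in this kernel, \eqref{eq:Lie} gives $B\,\dd\alpha\,B=0$. By Frobenius' theorem there are coordinates $(c,y)$ in which $B$ consists of a single invertible $y$-block. By \eqref{eq:T}, this block satisfies \eqref{eq:PJ} for each fixed $c$. In what follows $c$ is a parameter, and $\dd$ acts on $y$ only.

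\emph{Step 2: Normal form} (cf.\ \cite[Prop.~1]{SS19}). Split $R=-B^{-1}=g+\omega$ into its symmetric and skew-symmetric parts. For $v=B\alpha$ we have $v\cdot gv=\alpha\cdot G\alpha$. So $g\ge0$ has constant rank, and $\ker g=J\ker G$.

Let $v$ be a vector field in $\ker g$. Then $\alpha=-Rv=\iota_v\omega$ lies in $\ker G$, and \eqref{eq:Lie} gives
\[
\Lie_vR=B^{-1}(\Lie_vB)B^{-1}=\dd\,\iota_v\omega .
\]
By Cartan's formula this means that
\[
\Lie_vg=0\qquad\text{and}\qquad\iota_v\dd\omega=0 .
\]
The first identity shows that $\ker g$ is involutive. We choose coordinates $y=(r,s)$ such that $\ker g$ is spanned by the $\partial_s$. Then $g$ is a positive definite form in $\dd r$, with coefficients that depend on $(c,r)$ only. By the second identity, the closed form $\dd\omega$ involves neither $\dd s$ nor $s$.

Let $\omega_1$ be the pull-back of $\omega$ under $(r,s)\mapsto(r,0)$. Then $\dd\omega_1=\dd\omega$. By Poincar\'e's lemma, $\omega_1-\omega=\dd\lambda$ for a smooth one-form $\lambda=\lambda_i(c,y)\,\dd y^i$.

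\emph{Step 3: The bracket.} Let $Z_0$ have coordinates $(c,y,p)$ and the constant Poisson operator $J_0(a_c,a_y,a_p)=(0,a_p,-a_y)$. Let $Q$ be the box with coordinates $(c,r)$, and let $B_1=-R_1^{-1}$ with $R_1=|\dd c|^2+g+\omega_1$. We embed $X$ in $Z_0\times Q$ by
\[
(c,y)\mapsto\bigl((c,y,\lambda(c,y)),\,(c,r)\bigr).
\]
Consider a covector $a=(a_c,a_y,a_p,a_Q)$. The vector $(J_0\oplus B_1)a$ is the image of a tangent vector $v$ of $X$ if and only if
\[
v_c=0,\qquad a_p=v_y,\qquad (a_y)_i=-(\partial_j\lambda_i)\,v_y^j,\qquad a_Q=-R_1(0,v_r).
\]
In that case the restriction $\alpha$ of $a$ to $X$ has the $y$-component
\[
\alpha_y=(\dd\lambda-g-\omega_1)v_y=-Rv_y .
\]
So $\alpha_y$ determines $v=B\alpha$ together with $a_y$, $a_p$, and $a_Q$, and then $\alpha_c$ determines $a_c$. Hence $X$ is admissible, and its reduced bracket is $B$.

\emph{Step 4: The volume.} Take the Lebesgue measure for $\nu_0$, and any volume $\nu_1$. Proposition~\ref{p:construction} realizes $(X,B,\nu_X)$. If $G\,\rD\phi\equiv0$, then $\sigma_k(\phi\circ\pi)=0$ by the first identity of Lemma~\ref{l:generator}. The second identity and \eqref{eq:divpi} then give $\dv_{\nu_X}(J\,\rD\phi)=0$. By assumption we also have $\dv_\nu(J\,\rD\phi)=0$.

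By (c), the fields $J\,\rD\phi$ span $\ker g$. Hence $\nu_X/\nu$ is independent of $s$, that is, it is a function on $Q$. Dividing $\nu_1$ by this function achieves $\nu_X=\nu$.
\end{proof}

\begin{remark}[The rank condition cannot be dropped]
On $\R^3$ take $J=0$ and $G=P\,I$, where
\[
P=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2 .
\]
This polynomial is non-negative but is not a sum of squares of polynomials \cite{Mot67}. The identity \eqref{eq:PJ} holds, since $B=0$, and hence $T=0$, wherever $G$ has a kernel. A realization near the origin would give $2P\circ\pi=\sum_k(\sigma_k(x_1\circ\pi))^2$. Restricting to a local section of $\pi$ and taking cubic Taylor polynomials would then write $P$ as a sum of squares.
\end{remark}

\subsection{Arbitrary energy and entropy}

In \eqref{eq:components} the entropy is a coordinate, and $J$ and $G$ do not depend on it. If the Onsager operator has maximal rank, then the evolution itself can be obtained without any such structure.

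\begin{corollary}\label{c:all}
Let $(\R^n,E,S,\mathsf J,\mathsf K)$, $n\ge3$, be any smooth GENERIC system with $\dv\mathsf J=0$. Let $X$ be the open set on which $\rD E\ne0$ and $\mathsf K$ has rank $n-1$. There is a microscopic system with $N\cong X\times\T^k$ and Hamiltonian
\[
E(y)+e-S(y),\qquad y=\pi(x),
\]
such that for $\xi_0\sim\gamma_1$ the process $y_t$ solves the GENERIC SDE until it leaves $X$. The set $\{e=S(y)\}$ is invariant. On it the Hamiltonian equals $E$, and the entropy of the bath equals $S$.

The same holds for the GENERIC ODE on $X\cap\{\rD S\ne0\}$, with $\xi_0=0$ and a possibly different microscopic system.
\end{corollary}

\begin{proof}
We have $\partial_k(\ee^S\mathsf J^{ik})=0$, so $\ee^S\mathsf J$ is dual to a closed $(n-2)$-form on $\R^n$. By Poincar\'e's lemma there is a totally skew-symmetric tensor $\Theta$ with
\[
\mathsf J^{ik}=\ee^{-S}\partial_j\bigl(\ee^S\Theta^{ikj}\bigr).
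\]
Define the bracket $B^{ij}=-\Theta^{ikj}\partial_kE-\mathsf K^{ij}$. It satisfies $B\,\rD E=B^\top\rD E=0$.

Apply Proposition~\ref{p:construction} with $Z_0=\R$, $J_0=0$, $Q=X$,
\[
B_1=B-\rD E\otimes\rD E,\qquad \nu_1=|\rD E|^{-2}\dd y,
\]
and the constraint $\chi(c,y)=E(y)-c$. Here $G_1>0$ and $\Delta=-|\rD E|^4$, and by \eqref{eq:Dirac} the reduction is $(X,B,\dd y)$. So this triple is realizable.

For the stated Hamiltonian we have $\theta=1$ and $\bar e=S-E+\text{const}$. By \eqref{eq:shell} and $B\,\rD E=0$, the generator of $y_t$ is
\[
-\ee^{-S}\partial_j\bigl(\ee^SB^{ij}\partial_if\bigr)=\rD f\cdot\mathsf J\,\rD E+\ee^{-S}\dv\bigl(\ee^S\mathsf K\,\rD f\bigr),
\]
which is \eqref{eq:SDE}. Both $E$ and the Hamiltonian are conserved, and hence so is $e-S(y)$.

For the ODE use instead $\Theta^{ikj}=\mathsf J^{ik}v^j+\mathsf J^{kj}v^i+\mathsf J^{ji}v^k$ with $v=\rD S/|\rD S|^2$. Then $\Theta^{ikj}\partial_jS=\mathsf J^{ik}$, and \eqref{eq:shell} gives $\dot y=-B\,\rD S=\mathsf J\,\rD E+\mathsf K\,\rD S$.
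\end{proof}

\subsection{Other heat baths}

One might hope to avoid the obstruction in Theorem~\ref{t:main} by using a different bath, possibly a nonlinear one. We show that the symmetry condition in (c) already follows from three properties that do not mention the bath.

Let $B=J-G$ be a bracket on $\R^n$ with $\dv J=0$, let $\cE=h+e$, and suppose that $\mu\propto\ee^{-\beta h}\dd x$ is a probability measure. On an arbitrary probability space, let $x_t$ be a stationary diffusion with law $\mu$ and generator $f\mapsto-\beta^{-1}\dv_\mu[f,\cdot\,]$. Fix $\phi$ with $G\,\rD\phi\equiv0$, and put $v=J\,\rD\phi$. Consider random vectors $U_{t,s}$, $0\le s\le t$, with the following properties.
\begin{itemize}
\item[(A)] $U_{t,t}=v(x_t)$.
\item[(B)] $\|U_{t,t}-U_{t,0}\|_{L^2}=o(\sqrt t\,)$ as $t\downarrow0$.
\item[(C)] For every smooth $F=F(x_0,x_t)$ that is bounded, has bounded derivatives, and is compactly supported in its first argument,
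\[
\bE\bigl[\rD_1F\cdot U_{0,0}+\rD_2F\cdot U_{t,0}\bigr]=\beta\,\bE\bigl[F\,(vh)(x_0)\bigr].
\]
\end{itemize}

The intended reading is that the probability space is the phase space of a Hamiltonian system in its Gibbs state, and that $U_{t,s}$ is the microscopic Poisson bracket $\{x_t,\phi(x_s)\}$. Then (A) says that $J\,\rD\phi$ is inherited from the microscopic bracket. Property (C) is the classical KMS condition $\bE\{F,\phi\}=\beta\,\bE[F\{\mathcal H,\phi\}]$, which expresses that the state is Gibbs \cite{GV75}. Property (B) is a regularity assumption. Since $s\mapsto\phi(x_s)$ is differentiable, bounded two-time brackets lead to the stronger rate $O(t)$.

For example, all three hold in the model of \cite{MPZ} when $\JA$ is constant and $\phi$ is linear in $z$. There $U_{t,0}=(\partial x_t/\partial x_0)v=v+O(t)$, and (C) is an integration by parts in $z_0$.

\begin{theorem}\label{t:KMS}
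If \textup{(A)--(C)} hold, then $\Lie_vG=0$.
\end{theorem}

\begin{proof}
Write $\Gamma(f,g)=\rD f\cdot G\,\rD g$ and $\delta f=f(x_t)-f(x_0)$. For $\psi,f,g\in C_c^\infty$, It\^o's formula gives $\|\delta f\|_{L^2}=O(\sqrt t\,)$ and
\[
\bE\bigl[\psi(x_0)\,\delta f\,\delta g\bigr]=\frac{2t}\beta\int\psi\,\Gamma(f,g)\,\dd\mu+o(t).
\]
Apply (C) to $F=\psi(x_0)(\delta f)^2$. By (A), (B), and the Cauchy--Schwarz inequality, the left-hand side equals
\[
\bE\bigl[(v\psi)(x_0)\,(\delta f)^2+2\psi(x_0)\,\delta f\,\delta(vf)\bigr]+o(t).
\]
Dividing by $2t/\beta$ and letting $t\downarrow0$, we find
\[
\int\bigl((v\psi)\,\Gamma(f,f)+2\psi\,\Gamma(f,vf)\bigr)\dd\mu=\beta\int\psi\,\Gamma(f,f)\,vh\,\dd\mu=\int v\bigl(\psi\,\Gamma(f,f)\bigr)\dd\mu ,
\]
where the last step uses $\dv v=0$. Since $\psi$ is arbitrary, $v\Gamma(f,f)-2\Gamma(f,vf)=0$. This expression is $\rD f\cdot(\Lie_vG)\,\rD f$.
\end{proof}

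\begin{example}[Running example, part 3]
Suppose that \eqref{eq:Langevin} holds exactly for canonical variables $(q,p)$ of some Hamiltonian system in a Gibbs state, in the sense that (A)--(C) hold for each $\phi=q_i$. Then $\partial_p\gamma=0$, whatever the bath and the coupling are.
\end{example}

\section{Conclusion and discussion}\label{s:discussion}

The axioms of GENERIC do not coincide with the conditions for an exact Hamiltonian origin. If the dissipation is non-degenerate, then every skew-symmetric $J$ occurs, so coarse-graining need not preserve Jacobi's identity. In the directions that carry no noise, Jacobi's identity survives as \eqref{eq:PJ}, and it restricts the Onsager operator as well. This restriction concerns exact derivations only: on $\R^n$, every bracket $B$ is the limit of the realizable brackets $B-\varepsilon I$.

\subsection{Relation with models and results in the literature}

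The closest result is \cite{MPZ}. From it we take the compression property, the coarse-graining map, the initial data, and the interpretation of $\beta e$ as an entropy. Friction produced by a string goes back to Lamb \cite{Lamb00}, and its thermal version to Lewis and Thomas \cite{LT75}. Zwanzig \cite{Zw73} treated couplings that are nonlinear in the variables of System A. Figotin and Schenker \cite{FS07} constructed Hamiltonian extensions of general linear dissipative systems from hidden strings.

Dirac's formula was applied to dissipative brackets by Nguyen and Turski \cite{NT09}. Non-reversible diffusions on submanifolds, defined through oblique projections, were studied by Sharma and Zhang \cite{SZ21}. The volume in \eqref{eq:Dirac} has the form of the path-integral measure for second-class constraints \cite{Sen76}. In the setting of part 2 of Lemma~\ref{l:reduction} it is the Born--Infeld volume, known from strings that end on a submanifold \cite{Lei89}. The use of Nash's theorem parallels the extrinsic construction of Brownian motion on a manifold.

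For $G$ of constant rank, \eqref{eq:PJ} is known in geometry in another form. By \eqref{eq:Lie}, it says that the graph of $-B$ is a \emph{transverse generalized metric} in the sense of \v Severa and Strobl \cite{SS19}, who introduced this notion for the gauging of sigma models. Step 2 in the proof of part 3 of Theorem~\ref{t:main} is a local version of their Proposition 1. We are not aware of an earlier connection between this condition and coarse-graining.

\subsection{Limits of the results}

For degenerate $G$, Theorem~\ref{t:main} gives local realizations. Proposition~\ref{p:construction} gives global ones for a large class, but we have not determined the global obstructions. Corollary~\ref{c:all} reproduces the evolution, the energy, and the entropy, but the Poisson operator $\mathsf J$ enters only through the drift $\mathsf J\,\rD E$. Finally, for arbitrary heat baths Theorem~\ref{t:KMS} gives the symmetry condition in (c). We have proved the involutivity of the range of $G$ only for the microscopic systems of Section~\ref{s:micro}.

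\appendix
\section{Delayed proof: Invariance of the Liouville measure}\label{app}

\begin{proof}[Proof of Theorem~\ref{t:CG}, part 3]
Replace the coordinate $e$ by the value $E_0$ of $\cE$. Then $\ee^{\beta e}m(\dd x)\,\dd e=\theta^{-1}\mu(\dd x)\,\dd E_0$, with $\mu$ as in \eqref{eq:shell}. Since $\cE$ is conserved, it suffices to prove the claim for the measure $\theta^{-1}\mu\otimes\gamma_\beta$ on a single level set.

\emph{Step 1: Cut-off.} By Lemma~\ref{l:generator}, applied to \eqref{eq:hat}, the generator of \eqref{eq:Strat} is
\[
f\mapsto-\frac1{\beta\mu}\,\partial_j\bigl(\mu\,\wh B^{ij}\partial_if\bigr).
\]
Let $\kappa\in C_c^\infty(N')$ have support $K$. Multiply each $x$-row and each $x$-column of $\wh B$ by $\kappa$, and call the resulting generator $L_\kappa$. It belongs to a Stratonovich equation driven by $V$, whose noise fields are the $\wh\sigma_k$ with $x$-components multiplied by $\kappa$. This equation agrees with \eqref{eq:Strat} in the interior of $\{\kappa=1\}$. Its coefficients are smooth and independent of $u$, and their $x$-components vanish outside $K$. Its solutions are therefore global, and $K$ is invariant.

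The $u$-columns of $\wh B_0$ are $(0,-\frac12I)^\top$. Since $\chi$ is independent of $u$, formula \eqref{eq:Dirac} shows that $\wh B$ has the same $u$-columns. Consequently,
\begin{equation}\label{eq:split}
L_\kappa f=\frac1{2\beta}\Delta_uf+\dv_\mu Y_f ,
\end{equation}
where $\Delta_u$ is the Laplacian in $u$, and $Y_f$ is a vector field in the $x$-directions that vanishes outside $K$.

\emph{Step 2: The outgoing wave is white noise.} For $\ell\in\bfW$ and smooth $f$, put
\[
P^\ell_\tau f(x)=\bE_x\bigl[f(x_\tau)\,\ee^{\mathrm i\ell\cdot u_\tau}\bigr].
\]
The function $\ee^{\mathrm i\ell\cdot u}P^\ell_\tau f(x)$ is a smooth solution of the backward equation for $L_\kappa$. Integrating \eqref{eq:split} over $K$ gives
\[
\int_KP^\ell_\tau f\,\dd\mu=\ee^{-\tau|\ell|^2/2\beta}\int_Kf\,\dd\mu .
\]
Let $x_0$ be distributed according to the normalized restriction $\mu_K$ of $\mu$ to $K$. By the Markov property, we can iterate the last identity over consecutive time intervals with different values of $\ell$. It follows that $u|_{[0,\tau]}$ is a Brownian motion with the same covariance as $V$, that it is independent of $x_\tau$, and that $x_\tau\sim\mu_K$.

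The restriction of $\xi_0$ to $\R\setminus[-\tau,0]$ is independent of both. By \eqref{eq:controlled}, the state $\Xi_\tau=(x_\tau,\xi_\tau)$ therefore has law $\mu_K\otimes\gamma_\beta$. By pathwise uniqueness, $\Xi_{\tau+\cdot}$ is the solution that starts from $\Xi_\tau$. Hence the process $\Xi$ is stationary.

\emph{Step 3: Physical time.} Let $t(\tau)=\int_0^\tau\theta^{-1}\dd\tau$, and define $\tilde\Xi$ by $\tilde\Xi_{t(\tau)}=\Xi_\tau$. For bounded measurable $\Psi$ and any $L>0$, stationarity gives
\[
\bE\bigl[\theta^{-1}(x_0)\Psi(\tilde\Xi_t)\bigr]=\frac1L\,\bE\int_0^L\theta^{-1}(x_\tau)\Psi(\tilde\Xi_{t(\tau)+t})\,\dd\tau=\frac1L\,\bE\int_0^{t(L)}\Psi(\tilde\Xi_{s+t})\,\dd s .
\]
The right-hand side differs from its value at $t=0$ by at most $2t\|\Psi\|_\infty/L$. Letting $L\to\infty$ shows that the cut-off flow preserves $\theta^{-1}\mu|_K\otimes\gamma_\beta$.

\emph{Step 4: Removing the cut-off.} Let $\Psi\ge0$. The original and the cut-off solution agree on the event $O_\kappa$ that $x$ stays in the interior of $\{\kappa=1\}$ up to time $t$. For the original solution we thus have
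\[
\int_{O_\kappa}\Psi(x_t,\xi_t)\,\theta^{-1}(x_0)\,\mu(\dd x_0)\,\gamma_\beta(\dd\xi_0)\le\int\Psi\,\theta^{-1}\,\dd\mu\,\dd\gamma_\beta .
\]
As the interiors of the sets $\{\kappa=1\}$ increase to $N'$, the events $O_\kappa$ increase to the event that the solution exists at time $t$. Monotone convergence gives the asserted inequality between measures. If the measure is finite and no mass is lost, then this inequality is an equality.
\end{proof}

\begin{thebibliography}{MPZ24}\small
\bibitem[Dir50]{Dir50} P.~A.~M. Dirac. Generalized Hamiltonian dynamics. \emph{Canad. J. Math.} 2 (1950), 129--148.
\bibitem[FS07]{FS07} A.~Figotin and J.~H. Schenker. Hamiltonian structure for dispersive and dissipative dynamical systems. \emph{J. Stat. Phys.} 128 (2007), 969--1056.
\bibitem[G\"O97]{GO97} M.~Grmela and H.~C. \"Ottinger. Dynamics and thermodynamics of complex fluids~I. \emph{Phys. Rev. E} 56 (1997), 6620--6632.
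\bibitem[GV75]{GV75} G.~Gallavotti and E.~Verboven. On the classical KMS boundary condition. \emph{Nuovo Cimento B} 28 (1975), 274--286.
\bibitem[IW89]{IW89} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. 2nd ed., North-Holland, 1989.
\bibitem[Lam00]{Lamb00} H.~Lamb. On a peculiarity of the wave-system due to the free vibrations of a nucleus in an extended medium. \emph{Proc. London Math. Soc.} 32 (1900), 208--211.
\bibitem[Lei89]{Lei89} R.~G. Leigh. Dirac--Born--Infeld action from Dirichlet $\sigma$-model. \emph{Mod. Phys. Lett. A} 4 (1989), 2767--2772.
\bibitem[LT75]{LT75} J.~T. Lewis and L.~C. Thomas. How to make a heat bath. In \emph{Functional Integration and its Applications}, Clarendon Press, 1975.
\bibitem[Mie11]{Mie11} A.~Mielke. Formulation of thermoelastic dissipative material behavior using GENERIC. \emph{Contin. Mech. Thermodyn.} 23 (2011), 233--256.
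\bibitem[Mor86]{Mor86} P.~J. Morrison. A paradigm for joined Hamiltonian and dissipative systems. \emph{Physica D} 18 (1986), 410--419.
\bibitem[Mot67]{Mot67} T.~S. Motzkin. The arithmetic-geometric inequality. In \emph{Inequalities}, Academic Press, 1967, 205--224.
\bibitem[MPZ24]{MPZ} A.~Mielke, M.~A. Peletier, and J.~Zimmer. Deriving a GENERIC system from a Hamiltonian system. arXiv:2404.09284. Numbering refers to the version of 2 June 2025.
\bibitem[Nas56]{Nash56} J.~Nash. The imbedding problem for Riemannian manifolds. \emph{Ann. of Math.} 63 (1956), 20--63.
\bibitem[NT09]{NT09} S.~Q.~H. Nguyen and \L.~A. Turski. Recursive properties of Dirac and metriplectic Dirac brackets with applications. arXiv:0902.1032.
\bibitem[\"Ott05]{Ott05} H.~C. \"Ottinger. \emph{Beyond Equilibrium Thermodynamics}. Wiley, 2005.
\bibitem[Pav77]{Pav77} B.~S. Pavlov. Selfadjoint dilation of the dissipative Schr\"odinger operator and its resolution in terms of eigenfunctions. \emph{Mat. Sb.} 102 (1977), 511--536.
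\bibitem[PS25]{PS25} M.~A. Peletier and M.~Seri. A geometric formulation of GENERIC stochastic differential equations. arXiv:2509.09566.
\bibitem[Sen76]{Sen76} P.~Senjanovic. Path integral quantization of field theories with second-class constraints. \emph{Ann. Physics} 100 (1976), 227--261.
\bibitem[SNF70]{SNF70} B.~Sz.-Nagy and C.~Foia\c s. \emph{Harmonic Analysis of Operators on Hilbert Space}. North-Holland, 1970.
\bibitem[\v SS19]{SS19} P.~\v Severa and T.~Strobl. Transverse generalized metrics and 2d sigma models. arXiv:1901.08904.
\bibitem[SZ20]{SZ21} U.~Sharma and W.~Zhang. Non-reversible sampling schemes on submanifolds. arXiv:2011.02835.
\end{thebibliography}

\end{document}
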